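\documentclass[reqno, 12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Left reversible semigroups]{Left reversible semigroups of nonexpansive mappings on weakly compact convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1974 R. E. Bruck asked whether his fixed point theorem for commuting nonexpansive mappings extends to left reversible semigroups. We show that in every dual Banach space, and in every $C^{\ast}$-algebra, the weak fixed point property implies the same property for left reversible semitopological semigroups. In particular, such a semigroup has a common fixed point whenever it acts nonexpansively on a bounded closed convex subset of a reflexive space. Neither normal structure nor weak continuity of the mappings is assumed. The main step holds in any Banach space $E$: it turns an action without common fixed points into a single fixed point free nonexpansive mapping in $L^{2}(E)$. We also show that a left invariant mean on $WAP(S)$ does not guarantee a fixed point even for weakly continuous actions in Hilbert space, which answers a question of Lau and Zhang.
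\end{abstract}

\maketitle

\section{Introduction}

A Banach space has the weak fixed point property if each nonexpansive self-mapping of a nonempty weakly compact convex subset has a fixed point. Bruck discovered that this property extends itself from one mapping to many. The following is a consequence of \cite[Theorem 1]{Br}.

\begin{theorem}
\label{Bruck}If a Banach space $E$ has the weak fixed point property, then every commutative semigroup of nonexpansive self-mappings of a nonempty weakly compact convex subset of $E$ has a common fixed point.
\end{theorem}

In \cite[Remark 3]{Br} he asked whether commutativity can be weakened to left reversibility, a condition satisfied by all groups and all left amenable discrete semigroups. Common fixed points for noncommutative semigroups have been obtained under three kinds of extra assumptions. Lim \cite{Li} treated left reversible semigroups on sets with normal structure. Hsu, Lau and Zhang \cite{LaZh1} and Wi\'{s}nicki \cite{Wi1, Wi2} treated left reversible or left amenable semigroups of \emph{weakly continuous} mappings (see the survey \cite{LaZh2}). Recently Borzdy\'{n}ski \cite{Bo} extended Bruck's theorem to elementary amenable groups. The question has gained in interest now that the weak fixed point property has been proved, far beyond normal structure, for all reflexive spaces \cite{OA} and for all spaces isomorphic to subspaces of $c_{0}$ \cite{Ba}.

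We prove that Theorem \ref{Bruck} holds for all left reversible semitopological semigroups when $E$ is a dual space or a $C^{\ast}$-algebra. Thus normal structure can be deleted from Lim's theorem in reflexive spaces, in $c_{0}$ and in the space of compact operators on a Hilbert space, under any equivalent norm. The proof makes no use of the subsemigroup structure or of invariant measures on the set. Instead we show, for every Banach space $E$, that an action without common fixed points produces one fixed point free nonexpansive mapping on a weakly compact convex subset of the Bochner space $L^{2}(E)$. We then prove the two theorems on single mappings in Bochner spaces that are needed to apply this. We do not settle Bruck's question for arbitrary Banach spaces, but any space that is a counterexample must lose the weak fixed point property on passing to $L^{2}(E)$ and to $E^{\ast\ast}$.

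\section{Preliminaries}

Banach spaces are real; complex spaces are regarded as real ones. Convex sets are understood to be nonempty, and $\mathcal{U}$ is a fixed free ultrafilter on $\mathbb{N}$.

A semitopological semigroup is a semigroup $S$ with a Hausdorff topology in which multiplication is separately continuous. It is \emph{left reversible} if $\overline{sS}\cap\overline{s'S}\neq\emptyset$ for all $s,s'\in S$. By a \emph{nonexpansive action} of $S$ on a subset $K$ of a Banach space we mean a map $S\times K\ni(s,x)\mapsto sx\in K$ such that
\[
s(s'x)=(ss')x,\qquad \|sx-sy\|\leq\|x-y\|,
\]
and each orbit map $s\mapsto sx$ is continuous into the weak topology. The last condition is void for discrete $S$. The mappings $x\mapsto sx$ are not assumed to be weakly continuous.

If a nonexpansive self-mapping $T$ of a weakly compact convex set has no fixed point, Zorn's lemma gives a minimal closed convex $T$-invariant subset $K$. It is separable, and after rescaling $\diam K=1$. We then call $(K,T)$ a \emph{minimal pair}. The first part of the next theorem is the Goebel--Karlovitz lemma and the second is due to Edelstein and O'Brien \cite{EdOB}; see \cite{GoKi} for both.

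\begin{theorem}
\label{GK}Let $(K,T)$ be a minimal pair.
\begin{enumerate}
\item[(i)] If $u_{n}\in K$ and $\|Tu_{n}-u_{n}\|\to0$, then $\|u_{n}-y\|\to1$ for every $y\in K$.
\item[(ii)] If $Ux=\frac12(x+Tx)$, then $\sup\{\|Tz-z\|:z\in U^{n}(K)\}\to0$.
\end{enumerate}
\end{theorem}

Let $\Omega$ be the group of $2$-adic integers with its Haar probability measure $\mu$. As a measure space it is isomorphic to $[0,1]$. We write $L^{2}(E)$ for the Bochner space over $\Omega$, and $L^{2}(C)$ for the set of its elements with values in $C\subset E$.

\begin{theorem}[Diestel \cite{Di}]
\label{Diestel}If $C$ is weakly compact and convex, so is $L^{2}(C)$.
\end{theorem}

The result in \cite{Di} concerns $L^{1}(E)$. The norms of $L^{1}(E)$ and $L^{2}(E)$ give $L^{2}(C)$ the same closed convex subsets, so the version above follows from \v{S}mulian's criterion for weak compactness.

A space contains an \emph{asymptotically isometric copy of} $\ell^{1}$ if its unit ball contains a sequence $(z_{i})$ such that $\|\sum a_{i}z_{i}\|\geq\sum(1-\delta_{i})|a_{i}|$ for some null sequence $(\delta_{i})$ in $(0,1)$ and all finite sequences of scalars $(a_{i})$.

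\begin{theorem}[Dilworth, Girardi and Hagler \cite{DGH}]
\label{DGH}A Banach space $Z$ contains an asymptotically isometric copy of $\ell^{1}$ if and only if $Z^{\ast}$ contains a linearly isometric copy of $L^{1}[0,1]$.
\end{theorem}

By Alspach's example \cite{Al}, a space containing $L^{1}[0,1]$ isometrically fails the weak fixed point property.

A $C^{\ast}$-algebra is \emph{scattered} if all its self-adjoint elements have countable spectrum. This property passes to $C^{\ast}$-subalgebras. Examples are the algebra $\mathcal{K}(H)$ of compact operators and $C_{0}(L)$ for a scattered locally compact space $L$. The following equivalences are collected in \cite{GhKo}.

\begin{theorem}
\label{Scat}A $C^{\ast}$-algebra $A$ is scattered if and only if it has no subalgebra $\ast$-isomorphic to $C_{0}((0,1])$, and if and only if there is a continuous strictly increasing chain of closed ideals $(J_{\xi})_{\xi\leq\alpha}$ with $J_{0}=0$, $J_{\alpha}=A$ and each $J_{\xi+1}/J_{\xi}$ $\ast$-isomorphic to some $\mathcal{K}(H)$.
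\end{theorem}

\section{Fixed point theorems}

Denote the weak fixed point property of a Banach space $E$ by $(W)$, and consider its stronger form:

\begin{enumerate}
\item[$(W_{r})$:] Every nonexpansive action of a left reversible semitopological semigroup on a weakly compact convex subset of $E$ has a common fixed point.
\end{enumerate}

Our results are the following.

\begin{theorem}
\label{L2}Let $E$ be any Banach space. If $L^{2}(X)$ has $(W)$ for every separable closed subspace $X$ of $E$, then $E$ has $(W_{r})$.
\end{theorem}

\begin{theorem}
\label{Dual}A dual Banach space has $(W_{r})$ if and only if it has $(W)$. This happens exactly when it contains no isometric copy of $L^{1}[0,1]$.
\end{theorem}

\begin{theorem}
\label{Refl}A nonexpansive action of a left reversible semitopological semigroup on a closed convex subset of a reflexive Banach space has a common fixed point if and only if it has a bounded orbit.
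\end{theorem}

This answers Bruck's question completely in reflexive spaces. It contains the theorem of \cite{OA}, on which our proof does not depend.

\begin{theorem}
\label{Cstar}Every Banach space isomorphic to a subspace of a scattered $C^{\ast}$-algebra has $(W_{r})$. Consequently, a $C^{\ast}$-algebra has $(W_{r})$ if and only if it has $(W)$.
\end{theorem}

For one mapping, the first assertion was proved in \cite{Ba} for spaces isomorphic to subspaces of $c_{0}$; see \cite{DoJa} for earlier work on spaces of continuous functions. The implications are shown below. The vertical one can be reversed for dual spaces and for $C^{\ast}$-algebras.
\[
\begin{array}{ccccc}
L^{2}(E)\text{ has }(W) & \Rightarrow & E\text{ has }(W_{r}) & \Leftarrow & E^{\ast\ast}\text{ has }(W)\\[2pt]
& & \Downarrow & & \\[2pt]
& & E\text{ has }(W) & &
\end{array}
\]

\medskip

Left reversibility enters only through the asymptotic radius, which was also Lim's tool in \cite{Li}.

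\begin{lemma}
\label{Lem}Suppose that a nonexpansive action of a left reversible semitopological semigroup $S$ on a bounded closed convex set $K$ has no common fixed point. Then there is a closed convex invariant set $C\subset K$ such that
\begin{equation}
\inf\{\diam(sSx):s\in S,\ x\in C\}>0.\label{wide}
\end{equation}
\end{lemma}

\begin{proof}
For $x,y\in K$ put
\[
\rho_{x,s}(y)=\sup_{t\in S}\|stx-y\|,\qquad\rho_{x}(y)=\inf_{s\in S}\rho_{x,s}(y).
\]
The norm is weakly lower semicontinuous, so $\rho_{x,s}(y)=\sup\{\|ux-y\|:u\in\overline{sS}\}$. If $u\in\overline{sS}\cap\overline{s'S}$, then $uS$ lies in this intersection, and so $\rho_{x,u}\leq\min(\rho_{x,s},\rho_{x,s'})$. Hence $\rho_{x}$ is the limit of a decreasing net of convex $1$-Lipschitz functions. It is therefore convex and continuous, and
\begin{equation}
\|y-y'\|\leq\rho_{x}(y)+\rho_{x}(y'),\qquad\rho_{x}(uy)\leq\rho_{x}(y)\quad(u\in S).\label{rho}
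\end{equation}
The second inequality follows from $\rho_{x,us}(uy)\leq\rho_{x,s}(y)$.

Let $C\subset K$ be closed, convex and invariant, and suppose that $\diam(sSx)\leq\varepsilon$ for some $s\in S$ and $x\in C$. The set $\{y\in C:\rho_{x}(y)\leq\varepsilon\}$ contains $sSx$. It is closed and convex, and by \eqref{rho} it is invariant and has diameter at most $2\varepsilon$. If the lemma were false, we would thus get a decreasing sequence of nonempty closed invariant sets with diameters tending to $0$. Their common point would be fixed by $S$.
\end{proof}

The next theorem is the heart of the paper. It applies to any semigroup. The proof uses a familiar device of ergodic theory, the perturbation of a cocycle on the top of a Rokhlin tower.

\begin{theorem}
\label{Main}Suppose that a semigroup $S$ acts nonexpansively on a bounded closed convex set $C$ and that \eqref{wide} holds. Then there are a separable closed convex set $C_{0}\subset C$ and a nonexpansive mapping $T:L^{2}(C_{0})\to L^{2}(C_{0})$ without fixed points.
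\end{theorem}

\begin{proof}
Rescale so that the infimum in \eqref{wide} exceeds $4$. Then for all $s\in S$ and $x,y\in C$ there is $t\in S$ with $\|stx-y\|>2$. Closing off countably many times, we find a countable subsemigroup $S_{0}$ and a nonempty countable $S_{0}$-invariant set $D\subset C$, closed under rational convex combinations, such that $t$ can be taken in $S_{0}$ whenever $s\in S_{0}$ and $x,y\in D$. The set $C_{0}=\overline{D}$ is convex and $S_{0}$-invariant, and
\begin{equation}
\sup_{t\in S_{0}}\|stx-y\|>1\qquad(s\in S_{0},\ x,y\in C_{0}).\label{esc}
\end{equation}

Let $\mathcal{M}$ be the space of measurable functions $c:\Omega\to S_{0}$, modulo null sets, with the complete metric $\mu\{c\neq c'\}$. Each $c\in\mathcal{M}$ defines a nonexpansive self-mapping of $L^{2}(C_{0})$ by
\[
(T_{c}y)(\omega)=c(\omega)\,y(\omega+1).
\]
For a nonempty set $B\subset L^{2}(C_{0})$ of diameter at most $1/4$, let
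\[
G_{B}=\{c\in\mathcal{M}:\inf_{y\in B}\|T_{c}y-y\|_{2}>0\}.
\]
Countably many such sets $B$ cover $L^{2}(C_{0})$. By Baire's theorem it suffices to show that $G_{B}$ is open and dense. It is open because $\|T_{c}y-T_{c'}y\|_{2}\leq\mu\{c\neq c'\}^{1/2}\diam C_{0}$.

Let $c\notin G_{B}$, let $n$ be a power of $2$ and put $\delta=1/(20n)$. Choose $y_{0}\in B$ with $\|T_{c}y_{0}-y_{0}\|_{2}<\delta$. Put $\Omega_{0}=n\Omega$. The sets $\Omega_{0}+j$, $0\leq j<n$, partition $\Omega$, and $\Omega_{0}+n=\Omega_{0}$. For $\omega\in\Omega_{0}$ let
\[
s(\omega)=c(\omega)c(\omega+1)\cdots c(\omega+n-1),
\]
and let $t(\omega)$ be the first element, in a fixed enumeration of $S_{0}$, such that
\begin{equation}
\|s(\omega)t(\omega)y_{0}(\omega+n)-y_{0}(\omega)\|>1.\label{far}
\end{equation}
It exists by \eqref{esc} and depends measurably on $\omega$. Define
\[
c'(\omega+n-1)=c(\omega+n-1)t(\omega)\qquad(\omega\in\Omega_{0}),
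\]
and $c'=c$ elsewhere. Since $\mu\{c\neq c'\}\leq1/n$, it remains to show that $c'\in G_{B}$.

Suppose that $y\in B$ and $\|T_{c'}y-y\|_{2}<\delta$. Put $e(\omega)=\|y(\omega)-y_{0}(\omega)\|$ and, for $\omega\in\Omega_{0}$,
\[
\Delta(\omega)=\sum_{j=0}^{n-1}\big(\|(T_{c'}y-y)(\omega+j)\|+\|(T_{c}y_{0}-y_{0})(\omega+j)\|\big).
\]
Then $\int_{\Omega_{0}}\Delta\,d\mu\leq2\delta$. By nonexpansiveness, $\|y(\omega)-s(\omega)t(\omega)y(\omega+n)\|\leq\Delta(\omega)$, so \eqref{far} gives
\[
1\leq e(\omega)+e(\omega+n)+\Delta(\omega).
\]
Moreover, $c$ and $c'$ agree at $\omega,\dots,\omega+n-2$, and hence
\[
e(\omega)\leq e(\omega+j)+\Delta(\omega)\qquad(0\leq j<n).
\]
Integrate these inequalities over $\Omega_{0}$ and sum the second ones over $j$. With $m=\int_{\Omega_{0}}e\,d\mu$ we obtain
\[
1/n\leq2m+2\delta,\qquad nm\leq\int_{\Omega}e\,d\mu+2n\delta.
\]
Thus $\|y-y_{0}\|_{2}\geq\int_{\Omega}e\,d\mu\geq\frac12-3n\delta>\frac14$, which is impossible since $y,y_{0}\in B$.
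\end{proof}

\begin{proof}[Proof of Theorem \ref{L2}]
If $E$ fails $(W_{r})$, then Lemma \ref{Lem} and Theorem \ref{Main} give a separable weakly compact convex set $C_{0}\subset E$ and a fixed point free nonexpansive self-mapping of $L^{2}(C_{0})$. By Theorem \ref{Diestel}, $L^{2}(X)$ fails $(W)$, where $X$ is the closed linear span of $C_{0}$.
\end{proof}

The proof of Theorem \ref{Dual} needs two lemmas. The first uses a convex semigroup of mappings that almost fix approximate fixed points, evaluated at convex combinations of such points. We learned this technique from Barroso \cite{Ba}, who draws on \cite{OA}.

\begin{lemma}
\label{Oct}Let $Y$ be a Banach space failing $(W)$ and let $N$ be a $1$-norming subspace of $Y^{\ast}$. Then the unit ball of $N$ contains a sequence $(g_{k})$ such that
\begin{equation}
\Big\|\sum_{k=1}^{n}\varepsilon_{k}2^{k}g_{k}\Big\|\geq\Big(\sum_{k=1}^{n}2^{k}\Big)-1\qquad(n\in\mathbb{N},\ \varepsilon_{k}=\pm1).\label{signs}
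\end{equation}
\end{lemma}

\begin{proof}
Let $(K,T)$ be a minimal pair in $Y$. Choose $u_{n}\in K$ with $\|Tu_{n}-u_{n}\|\to0$, converging weakly to a point $a$. Let $(y_{i})$ be dense in $K$ and put $b=\sum_{i\geq1}2^{-i}y_{i}$. By Theorem \ref{GK}(i) there are $f_{n}$ in the unit ball of $N$ with $f_{n}(u_{n}-b)\to1$. Since $f_{n}(u_{n}-y_{i})\leq1$ for all $i$, this forces
\begin{equation}
f_{n}(u_{n}-y)\to1\qquad(y\in K).\label{fn}
\end{equation}

For $0<t\leq1$, call $\Phi:K\to K$ a \emph{$t$-map} if it is $t$-Lipschitz and
\[
\limsup_{n}\|\Phi u_{n}-u_{n}\|\leq1-t.
\]
Let $\Phi$ be a $t$-map. If $H$ is a $1$-map, then $\Phi H$ is a $t$-map. If $y\in K$ and $0<\lambda\leq1$, then $z\mapsto\Phi((1-\lambda)y+\lambda z)$ is a $t\lambda$-map, because its value at $u_{n}$ is within $t(1-\lambda)$ of $\Phi u_{n}$. By \eqref{fn},
\begin{equation}
\liminf_{n}f_{n}(\Phi u_{n}-\Phi x)\geq t\qquad(x\in K).\label{tight}
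\end{equation}
The $1$-maps form a convex set that contains the identity and is stable under $H\mapsto TH$. By minimality of $K$, the points $Ha$, where $H$ is a $1$-map, are dense in $K$.

For $F\in Y^{\ast}$ define
\[
p(F)=\sup\ \lim_{n\to\mathcal{U}}\frac{F(\Phi u_{n}-\Phi x)}{t},
\]
where the supremum is taken over all $t$, all $t$-maps $\Phi$ and all $x\in K$. Clearly $|p(F)|\leq\|F\|$. We claim that for every $t$-map $\Phi$,
\begin{equation}
F(\Phi a-\Phi v)\leq t\,p(F)\qquad(v\in K,\ F\in Y^{\ast}).\label{rev}
\end{equation}
Put $\varphi=F\circ\Phi$. For $y\in K$ and $\lambda\in[0,1]$ the definition of $p$ gives
\[
\lim_{n\to\mathcal{U}}\big[\varphi((1-\lambda)y+\lambda u_{n})-\varphi((1-\lambda)y+\lambda v)\big]\leq t\lambda\,p(F).
\]
The expressions in brackets are equicontinuous in $(y,\lambda)$. Given $\eta>0$, we can therefore choose $n_{1}<n_{2}<\cdots$ so that for $n=n_{j}$ the bracket is at most $t\lambda p(F)+2^{-j}\eta$ for all $\lambda\in[0,1]$ and all $y$ in the compact set $\co\{v,u_{n_{1}},\dots,u_{n_{j-1}}\}$. By Mazur's theorem, some finite convex combination $\sum\lambda_{j}u_{n_{j}}$ is within $\eta$ of $a$. Start from $v=\sum\lambda_{j}v$ and replace $v$ by $u_{n_{j}}$ in the $j$th term, for $j=1,2,\dots$ in turn. Adding the increments of $\varphi$, we get
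\[
\varphi\Big(\sum\lambda_{j}u_{n_{j}}\Big)-\varphi(v)\leq t\,p(F)+\eta.
\]
Letting $\eta\to0$ proves \eqref{rev}.

Now let $c\geq0$, let $\Phi$ be a $t$-map and let $H$ be a $1$-map. Apply \eqref{rev} to $\Phi H$, to $v=u_{n}$ and to the functional $-F-cf_{n}$:
\[
t\,p(-F-cf_{n})\geq(F+cf_{n})(\Phi Hu_{n}-\Phi Ha).
\]
Since $\|Hu_{n}-u_{n}\|\to0$, it follows from \eqref{tight} that
\[
\lim_{n\to\mathcal{U}}p(-F-cf_{n})\geq\lim_{n\to\mathcal{U}}\frac{F(\Phi u_{n}-\Phi Ha)}{t}+c.
\]
The points $Ha$ are dense in $K$, so the left-hand side is at least $p(F)+c$. The case $c=0$ shows that $p(-F)=p(F)$ for all $F$. Consequently, for both signs,
\[
\lim_{n\to\mathcal{U}}p(F\pm cf_{n})\geq p(F)+c.
\]
Starting from $p(0)=0$, we can now choose $g_{1},g_{2},\dots$ among the $f_{n}$ so that $p(\sum_{k\leq n}\varepsilon_{k}2^{k}g_{k})>(\sum_{k\leq n}2^{k})-1$ for all $n$ and all signs. Indeed, at each step there are finitely many conditions, and each holds on a member of $\mathcal{U}$. As $p\leq\|\cdot\|$, \eqref{signs} follows.
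\end{proof}

The second lemma is a form of the stability of asymptotically isometric copies of $\ell^{1}$ in Bochner spaces (compare \cite{DoRa}). We give a direct proof.

\begin{lemma}
\label{Fibre}If the unit ball of $L^{2}(Z)$ contains a sequence satisfying \eqref{signs}, then $Z$ contains an asymptotically isometric copy of $\ell^{1}$.
\end{lemma}

\begin{proof}
Put $h_{k}(\omega)=\|g_{k}(\omega)\|$. A functional norming $\sum_{k\leq n}2^{k}g_{k}$ is at least $1-2^{-k}$ at $g_{k}$ for $k\leq n$. Hence $\|h_{k}+h_{k+1}\|_{2}\geq\|g_{k}+g_{k+1}\|\geq2-2^{1-k}$, and the parallelogram law gives $\|h_{k}-h_{k+1}\|_{2}^{2}\leq2^{3-k}$. So $(h_{k})$ converges in $L^{2}$ and almost everywhere to a function $h$ with $\|h\|_{2}=1$.

Let $c_{n}=\sum_{k\leq n}2^{k}$ and $\sigma_{n}=\sum_{k\leq n}2^{k}h_{k}$. For $\varepsilon\in\{-1,1\}^{\mathbb{N}}$ put
\[
D_{n}(\varepsilon,\omega)=\sigma_{n}(\omega)-\Big\|\sum_{k\leq n}\varepsilon_{k}2^{k}g_{k}(\omega)\Big\|.
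\]
Then $0\leq D_{n}\leq\sigma_{n}$ and $D_{n}\leq D_{n+1}$. By \eqref{signs},
\[
(c_{n}-1)^{2}\leq\int(\sigma_{n}-D_{n})^{2}d\mu\leq c_{n}^{2}-\int\sigma_{n}D_{n}\,d\mu.
\]
Thus $\int(\sigma_{n}/c_{n})D_{m}\,d\mu\leq2$ for $m\leq n$. Letting $n$ and then $m$ tend to infinity, we obtain $\int h\sup_{m}D_{m}\,d\mu\leq2$ for every $\varepsilon$. By Fubini's theorem there are a point $\omega$ with $h_{k}(\omega)\to h(\omega)>0$ and a constant $M>0$ such that
\[
A_{0}=\{\varepsilon:\sup_{m}D_{m}(\varepsilon,\omega)\leq M\}
\]
has positive Haar measure. For $\varepsilon\in A_{0}$, a functional $\psi$ norming $\sum_{k\leq m}\varepsilon_{k}2^{k}g_{k}(\omega)$ satisfies
\begin{equation}
\varepsilon_{k}\psi(g_{k}(\omega))\geq h_{k}(\omega)-M2^{-k}\qquad(k\leq m).\label{psi}
\end{equation}

Let $\tau_{k}$ change the $k$th sign. For any measurable set $A$, the measure of $A\triangle\tau_{k}A$ tends to $0$. Hence there are $k_{1}<k_{2}<\cdots$ such that $h_{k_{i}}(\omega)>M2^{-k_{i}}$ and all the sets $A_{i}=A_{i-1}\cap\tau_{k_{i}}A_{i-1}$ have positive measure. The set $A_{i}$ is invariant under $\tau_{k_{1}},\dots,\tau_{k_{i}}$, so every pattern of signs at $k_{1},\dots,k_{i}$ occurs in $A_{0}$. By \eqref{psi}, the vectors $z_{i}=g_{k_{i}}(\omega)/h_{k_{i}}(\omega)$ are as required, with $\delta_{i}=M2^{-k_{i}}/h_{k_{i}}(\omega)$.
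\end{proof}

\begin{proof}[Proof of Theorem \ref{Dual}]
Clearly $(W_{r})$ implies $(W)$, and $(W)$ excludes isometric copies of $L^{1}[0,1]$. Suppose that $E=Z^{\ast}$ fails $(W_{r})$. By Theorem \ref{L2}, $L^{2}(E)$ fails $(W)$. The natural pairing identifies $L^{2}(Z)$ isometrically with a $1$-norming subspace of $L^{2}(E)^{\ast}$, as one checks on simple functions. By Lemmas \ref{Oct} and \ref{Fibre}, $Z$ contains an asymptotically isometric copy of $\ell^{1}$. By Theorem \ref{DGH}, $E$ contains $L^{1}[0,1]$ isometrically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Refl}]
Necessity is trivial. Let $S$ act on the closed convex set $K$ and let $Sx$ be bounded. The function $\rho_{x}$ of Lemma \ref{Lem} is then finite, convex and continuous on $K$, and satisfies \eqref{rho}. So $\{y\in K:\rho_{x}(y)\leq\rho_{x}(x)\}$ is a bounded closed convex invariant set. It is weakly compact, and Theorem \ref{Dual} applies because a reflexive space does not contain $L^{1}[0,1]$.
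\end{proof}

For Theorem \ref{Cstar} we must prove $(W)$ for spaces such as $L^{2}(c_{0})$. Lemma \ref{Oct} is of no help here, and we use a transfinite form of asymptotic smoothness.

Let $X$ be a separable Banach space and $\mathcal{P}$ a family of continuous seminorms on $X$. Denote by $[\mathcal{P}]$ the set of finite nonnegative linear combinations of members of $\mathcal{P}$ and of the seminorms $|f|$, $f\in X^{\ast}$. A continuous seminorm $q$ is \emph{smooth over} $\mathcal{P}$ if for every $\delta>0$ there is $M_{\delta}>0$ with the following property: for all $x\in X$ and $\varepsilon>0$ there is $p\in[\mathcal{P}]$ such that
\begin{equation}
q(x+d)^{2}\leq q(x)^{2}+\delta\|x\|\|d\|+M_{\delta}\|d\|^{2}+p(d)+\varepsilon\qquad(d\in X).\label{smooth}
\end{equation}
A \emph{chain} is a family $(q_{\xi})_{\xi\leq\alpha}$ of continuous seminorms, with $\alpha$ a countable ordinal, in which each $q_{\xi}$ is smooth over $\{q_{\eta}:\eta<\xi\}$. We call $X$ \emph{layered} if it has a chain whose last member is an equivalent norm.

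A seminorm given by a semi-inner product is smooth over the empty family, so separable Hilbert spaces are layered. Composing a chain with a bounded linear operator gives a chain. In particular, a space isomorphic to a subspace of a layered space is layered. Multiplying by constants, we can always arrange that $q_{\xi}\leq\|\cdot\|$.

\begin{lemma}
\label{Perm}Let $X$ be a separable Banach space.
\begin{enumerate}
\item[(i)] If a closed subspace $Z$ and the quotient $X/Z$ are layered, so is $X$.
\item[(ii)] If $X$ is layered, so is $L^{2}(X)$.
\item[(iii)] Separable scattered $C^{\ast}$-algebras are layered.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For a seminorm $q\leq\|\cdot\|$ on $Z$, define a seminorm on $X$ by
\[
\tilde{q}(x)^{2}=\inf_{z\in Z}\big(q(z)^{2}+\|x-z\|^{2}\big).
\]
Then $q\leq\sqrt{2}\,\tilde{q}$ on $Z$, and $\tilde{q}$ is an equivalent norm on $X$ if $q$ is one on $Z$. Pull back the chain of $X/Z$ and continue it by $(\tilde{q}_{\xi})$, where $(q_{\xi})$ is the chain of $Z$. We check \eqref{smooth} for $\tilde{q}=\tilde{q}_{\xi}$.

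Given $x$ and $\varepsilon$, choose $z\in Z$ with
\[
q(z)^{2}+\|x-z\|^{2}\leq\min(\tilde{q}(x)^{2}+\varepsilon,\|x\|^{2}).
\]
Then $\|z\|\leq2\|x\|$. Take $p$ from \eqref{smooth} for $q$ at $z$. Write $d\in X$ as $d'+d''$ with $d'\in Z$ and $\|d''\|\leq2\dist(d,Z)$, so that $\|d'\|\leq3\|d\|$. Then
\begin{align*}
\tilde{q}(x+d)^{2}&\leq q(z+d')^{2}+\|x-z+d''\|^{2}\\
&\leq\tilde{q}(x)^{2}+6\delta\|x\|\|d\|+(9M_{\delta}+4)\|d\|^{2}\\
&\qquad+p(d')+4\|x\|\dist(d,Z)+2\varepsilon.
\end{align*}
By the Hahn--Banach theorem, $p$ is dominated on $Z$ by some $\tilde{p}\in[\{\tilde{q}_{\eta}:\eta<\xi\}]$. So $p(d')$ is at most $\tilde{p}(d)$ plus a multiple of $\dist(d,Z)$. The latter seminorm is equivalent to an earlier member of our family, and \eqref{smooth} follows.

(ii) For a seminorm $q$ on $X$ let $\hat{q}(g)=\|q\circ g\|_{2}$. Let $(q_{\xi})$ be the chain of $X$ and $D$ a countable dense subset of $X$. Fix a seminorm $p$ in \eqref{smooth} for each $q_{\xi}$, each $x\in D$ and all rational $\delta,\varepsilon>0$. Only countably many functionals $f$ occur in these seminorms. List first the corresponding $\widehat{|f|}$, which are given by semi-inner products, and then the $\hat{q}_{\xi}$.

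If $g$ is a simple $D$-valued function, we integrate \eqref{smooth} with $x=g(\omega)$. The Cauchy--Schwarz inequality then gives \eqref{smooth} for $\hat{q}_{\xi}$ at $g$, with the same $M_{\delta}$. An arbitrary $g$ is within $\eta\leq1$ of such a function. This changes the inequality by at most $\eta L(1+\|d\|)$, where $L$ depends only on $g$ and $\delta$. For small $\eta$ the change is at most $\varepsilon+\|d\|^{2}$. So \eqref{smooth} holds at every $g$ with the constant $M_{\delta}+1$.

(iii) Suppose that a $C^{\ast}$-algebra $A$ has a countable dense subset $B$ such that $\overline{bA}$ is layered for each $b\in B$. Then $A$ is layered. Indeed, if $\|x^{\ast}-b\|\leq\eta$, the $C^{\ast}$-identity gives
\[
\|x+d\|^{2}\leq\|x\|^{2}+2\|x^{\ast}d\|+\|d\|^{2}\leq\|x\|^{2}+2\|d\|^{2}+2\|bd\|+\eta^{2}.
\]
So we may pull back the chains of the spaces $\overline{bA}$ under $d\mapsto bd$, put them one after another, and finish with the norm of $A$.

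This applies to $\mathcal{K}(H)$ with $H$ separable, because for $b$ of finite rank the Hilbert--Schmidt norm is an equivalent norm on $\overline{b\mathcal{K}(H)}$. Now take the ideals $(J_{\xi})_{\xi\leq\alpha}$ of Theorem \ref{Scat}. By separability $\alpha$ is countable. We show by induction that each $J_{\xi}$ is layered. At successor steps use (i). At a limit $\xi$, take $B\subset\bigcup_{\eta<\xi}J_{\eta}$ and note that $bJ_{\xi}\subset J_{\eta}$ for $b\in J_{\eta}$.
\end{proof}

Layered spaces have a concentration property. Its model is the theorem of Kalton and Randrianarivony \cite{KaRa} on Lipschitz maps from Hamming graphs into reflexive asymptotically uniformly smooth spaces (see also \cite{Fo}). To get past limit ordinals we need a version that yields convergent sequences, and not just sets of small diameter.

Fix a weakly compact subset $K$ of a separable space $X$. For a countable family $\mathcal{P}$ of continuous seminorms, the \emph{$\mathcal{P}$-topology} on $K^{\mathbb{N}}$ is that of coordinatewise convergence in all $p\in[\mathcal{P}]$. It is metrizable. For $\mathcal{P}=\emptyset$ it is compact, and we call it the weak topology.

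An \emph{alphabet} is a set of letters $a$, each carrying a dyadic interval $I(a)=[i2^{-j},(i+1)2^{-j})\subset[0,1)$. It is \emph{full} if every dyadic interval is carried by some letter. A \emph{word on} $J\subset[0,1)$ is a finite set of letters whose intervals partition $J$. Its \emph{mesh} is the greatest length of these intervals. When $J$ is not mentioned, $J=[0,1)$. A \emph{system} consists of a countable alphabet and a map $\Gamma=(\Gamma_{i})$ from its words to $K^{\mathbb{N}}$ such that
\begin{equation}
\|\Gamma_{i}(c\cup w)-\Gamma_{i}(c\cup w')\|\leq|I|\qquad(i\in\mathbb{N})\label{lip}
\end{equation}
whenever $w,w'$ are words on a dyadic interval $I$ and $c$ is a word on $[0,1)\setminus I$.

We say that $\mathcal{P}$ \emph{concentrates} if, for every system and every sequence $A_{1}\supset A_{2}\supset\cdots$ of full subalphabets, there are words $w_{n}$ in $A_{n}$, with meshes tending to $0$, such that $(\Gamma(w_{n}))$ converges in the $\mathcal{P}$-topology.

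\begin{lemma}
\label{Conc}
\begin{enumerate}
\item[(i)] If the families $\mathcal{P}_{0}\subset\mathcal{P}_{1}\subset\cdots$ concentrate, so does their union.
\item[(ii)] If $\mathcal{P}$ concentrates and $q$ is smooth over $\mathcal{P}$, then $\mathcal{P}\cup\{q\}$ concentrates.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (ii) put $\mathcal{P}_{j}=\mathcal{P}$ for all $j$. Choose metrics $d_{0}\leq d_{1}\leq\cdots$ for the $\mathcal{P}_{j}$-topologies. Let a system and subalphabets $A_{n}$ be given.

\emph{Step 1: adjoining letters.} Consider any system, a decreasing sequence $(B_{n})$ of full subalphabets, and a dyadic interval $I$ of length $2^{-j}$. Rescale $I$ to $[0,1)$. The countably many maps $w\mapsto\Gamma_{i}(c\cup w)$, where $c$ is a word on $[0,1)\setminus I$, are then the coordinates of a system. Since $\mathcal{P}_{j}$ concentrates, there are words $b_{n}$ on $I$ in $B_{n}$, with meshes tending to $0$, such that $(\Gamma(c\cup b_{n}))$ converges in $d_{j}$ for every $c$. Adjoin a new letter $a$ with $I(a)=I$ and put
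\[
\Gamma(c\cup\{a\})=\lim_{n}\Gamma(c\cup b_{n}).
\]
Condition \eqref{lip} persists: replace $a$ by $b_{n}$ wherever it occurs and use the weak lower semicontinuity of the norm. We call the $b_{n}$ the \emph{defining words} of $a$.

In this way we adjoin, by transfinite recursion, a letter $a(\xi,I)$ of \emph{generation} $\xi$ for every $\xi<\omega_{1}$ and every dyadic $I$. The letters are adjoined one at a time, ordered first by $\xi$ and then by a fixed enumeration of the intervals. At each stage the alphabet is countable. For $\xi=0$ we use $B_{n}=A_{n}$. For $\xi>0$ we choose $\xi_{1}\leq\xi_{2}\leq\cdots<\xi$ with $\sup(\xi_{n}+1)=\xi$, and let $B_{n}$ consist of the letters with generations in $[\xi_{n},\xi)$.

Let $w$ be a word containing adjoined letters, and let $a$ be the last of them in the order of construction. A \emph{reduction} replaces $a$ by one of its defining words $b_{n}$. All the other letters of $w$ were present when $a$ was adjoined. So if $|I(a)|\leq2^{-k}$ and $n$ is large, the reduction changes $\Gamma(w)$ as little as we like in $d_{k}$. The last letter strictly decreases, so every sequence of reductions is finite.

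\emph{Step 2: a norm convergent sequence.} Let $F(\xi,k)$ be the weak closure of the set of values $\Gamma(w)$, where $w$ has mesh at most $2^{-k}$ and consists of letters of generations at least $\xi$. These sets are nonempty and decrease in both variables. We claim that
\[
F(\xi+1,0)\subset F(\xi,k).
\]
Take a word whose letters have generations greater than $\xi$, and reduce it as long as such letters remain. Use only defining words of mesh at most $2^{-k}$ and of generations at least $\xi$, and keep the total change in $d_{0}$ below a given positive number. All letters of the final word have generation $\xi$ and were inserted during the process, so its mesh is at most $2^{-k}$. This proves the claim.

A decreasing $\omega_{1}$-sequence of closed subsets of a compact metric space is eventually constant. Choose $\xi$ with $F(\xi,0)=F(\xi+1,0)$ and call this set $F$. By the claim, $F(\xi,k)=F$ for all $k$. Norm open subsets of $K$ are weakly $F_{\sigma}$, so each coordinate map from $(F,\text{weak})$ to $(K,\|\cdot\|)$ is of the first Borel class. By Baire's theorem these maps have a common point of continuity $y\in F$. Hence there are words $v_{k}$ in the adjoined letters, of mesh at most $2^{-k}$, such that
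\begin{equation}
\|\Gamma_{i}(v_{k})-y_{i}\|\to0\qquad(i\in\mathbb{N}).\label{vk}
\end{equation}

\emph{Step 3: returning to the given alphabet.} Fix $k$ and reduce $v_{k}$ until no adjoined letter is left. Every letter replaced has length at most $2^{-k}$. At the $l$th reduction take $n\geq k$ so large that $\Gamma$ changes by at most $2^{-k-l}$ in $d_{k}$. The final word $w_{k}$ is in $A_{k}$, has mesh at most $2^{-k}$, and satisfies $d_{k}(\Gamma(w_{k}),\Gamma(v_{k}))\leq2^{-k}$. By \eqref{vk}, $\Gamma(w_{k})\to y$ in every $d_{j}$. This proves (i).

For (ii) we make two more demands on $n$. The function
\[
\kappa(t)=\inf_{\delta>0}(\delta\diam K+M_{\delta}t)
\]
is nondecreasing and tends to $0$ with $t$. Suppose that the $l$th reduction replaces a letter of length $t$ in the word $w$. For $i\leq k$ put $x=\Gamma_{i}(w)-\Gamma_{i}(v_{k})$, and let $d$ be the change in $\Gamma_{i}$. Then $\|x\|\leq\diam K$, and $\|d\|\leq t$ by \eqref{lip}. Also $p(d)\to0$ as $n\to\infty$ for every $p\in[\mathcal{P}]$. By \eqref{smooth} we can thus demand that
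\[
q(x+d)^{2}\leq q(x)^{2}+t\kappa(t)+2^{-k-l}\qquad\text{for each }i\leq k.
\]
We also demand that $\kappa(\operatorname{mesh}b_{n})\leq2^{-k-l}$.

Each letter replaced belongs to $v_{k}$ or to one of the inserted words, and the lengths in a word add up to at most $1$. So the sum of all the terms $t\kappa(t)$ is at most $\kappa(2^{-k})+2^{-k}$. Therefore
\[
q(\Gamma_{i}(w_{k})-\Gamma_{i}(v_{k}))^{2}\leq\kappa(2^{-k})+2^{1-k}\qquad(i\leq k).
\]
Together with \eqref{vk} this gives $q(\Gamma_{i}(w_{k})-y_{i})\to0$ for every $i$.
\end{proof}

\begin{theorem}
\label{Lay}Every layered Banach space has $(W)$.
\end{theorem}

\begin{proof}
Suppose that $(K,T)$ is a minimal pair in a layered space. The empty family concentrates by weak compactness. By Lemma \ref{Conc} and transfinite induction, so does the whole chain. As the chain contains an equivalent norm, the convergence it provides is norm convergence in each coordinate.

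Take as letters the pairs $(I,m)$ with $I$ dyadic and $m\geq1$, and let $A_{n}$ consist of those with $m\geq n$. Fix $x_{0}\in K$ and let $U$ be as in Theorem \ref{GK}. For a word $w$ put
\[
\lambda_{m}(w)=\frac12\sum_{(I,m)\in w}|I|,\qquad U_{m}^{w}x=U\big((1-\lambda_{m}(w))x+\lambda_{m}(w)x_{0}\big),
\]
and $z_{N}(w)=U_{1}^{w}U_{2}^{w}\cdots U_{N}^{w}x_{0}$. Let every coordinate of $\Gamma(w)$ be the weak limit $\gamma(w)$ of $z_{N}(w)$ along $\mathcal{U}$. Changing the factors one at a time gives
\[
\|z_{N}(w)-z_{N}(w')\|\leq\sum_{m}|\lambda_{m}(w)-\lambda_{m}(w')|,
\]
so \eqref{lip} holds. Hence there are words $w_{n}$ in $A_{n}$ such that $\gamma(w_{n})$ converges in norm to some $y\in K$.

Let $N_{n}$ be the largest $m$ occurring in $w_{n}$, and put $u_{n}=z_{N_{n}}(w_{n})$. The composition $U_{1}^{w_{n}}\cdots U_{N_{n}}^{w_{n}}$ has Lipschitz constant at most $\prod_{m}(1-\lambda_{m}(w_{n}))\leq e^{-1/2}$. So $\|u_{n}-z_{N}(w_{n})\|\leq e^{-1/2}$ for $N\geq N_{n}$, and hence $\|u_{n}-\gamma(w_{n})\|\leq e^{-1/2}$. Thus $\limsup\|u_{n}-y\|<1$. But $u_{n}\in U^{n}(K)$, since $\lambda_{m}(w_{n})=0$ for $m<n$. The two parts of Theorem \ref{GK} give $\|u_{n}-y\|\to1$, a contradiction.
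\end{proof}

\begin{proof}[Proof of Theorem \ref{Cstar}]
Let $E$ be isomorphic to a subspace of a scattered $C^{\ast}$-algebra. A separable closed subspace $X$ of $E$ embeds isomorphically into a separable scattered $C^{\ast}$-algebra. By Lemma \ref{Perm}, $L^{2}(X)$ is layered, so it has $(W)$ by Theorem \ref{Lay}. Theorem \ref{L2} shows that $E$ has $(W_{r})$.

A $C^{\ast}$-algebra that is not scattered contains $C_{0}((0,1])$ by Theorem \ref{Scat}. It then contains isometric copies of $C[0,1]$ and, by the Banach--Mazur theorem, of $L^{1}[0,1]$. So it fails $(W)$.
\end{proof}

The same fixed point conclusions hold with amenability in place of left reversibility. Suppose that the orbit maps are norm continuous and that there is a left invariant mean $m$ on $RUC(S)$, the space of bounded continuous functions $f$ for which $s\mapsto f(\cdot\,s)$ is norm continuous. The functions $s\mapsto\|sx-y\|$ lie in $RUC(S)$. The function $\rho_{x}(y)=m_{s}\|sx-y\|$ is convex and continuous, satisfies \eqref{rho}, and is at most $\diam(sSx)$ on $sSx$. Nothing else was used in Lemma \ref{Lem} or in the proof of Theorem \ref{Refl}.

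A left invariant mean on the space $WAP(S)$ of weakly almost periodic functions is not enough. By \cite{LaZh1, Wi1, Wi2}, its existence is equivalent to the fixed point property $(F)$ for weakly separately continuous, weakly quasi-equicontinuous nonexpansive actions on weakly compact convex sets. Lau and Zhang asked whether $(F)$ implies property $(G)$, in which quasi-equicontinuity is dropped (see \cite[Open Problem 1]{LaZh2} and \cite{Wi2}). The following example shows that it does not. Let
\[
K=\Big\{x=(x_{0},x_{1},\dots)\in\ell^{2}:x_{n}\geq0,\ \sum x_{n}\leq1\Big\},
\]
and let $S$ be the discrete semigroup generated by
\[
\sigma x=(0,x_{0},x_{1},\dots),\qquad\tau x=(\max(x_{0},x_{1}),x_{2},x_{3},\dots)
\]
and the constant mappings $c_{n}\equiv e_{n}$, $n\geq0$. These are weakly continuous nonexpansive self-mappings of the weakly compact convex set $K$, and they have no common fixed point. For $n\geq j$ we have $\sigma^{j}\tau^{k}c_{n-j}=c_{\max(n-k,j)}$. So for $f\in WAP(S)$, Grothendieck's double limit criterion gives
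\[
f(c_{j})=\lim_{n\to\mathcal{U}}\lim_{k\to\mathcal{U}}f(\sigma^{j}\tau^{k}c_{n-j})=\lim_{k\to\mathcal{U}}\lim_{n\to\mathcal{U}}f(c_{n-k}),
\]
which does not depend on $j$. Every product $sc_{0}$ is one of the $c_{j}$. Hence $f\mapsto f(c_{0})$ is a left invariant mean on $WAP(S)$.

Finally, Theorem \ref{L2} upgrades $(W)$ to $(W_{r})$ in any class of spaces that is stable under $E\mapsto L^{2}(E)$. For example, combined with the extension of \cite{OA} given in the note \cite{Ta}, it yields $(W_{r})$ for spaces with the Radon--Nikod\'{y}m property. We do not know whether $(W)$ always passes from $E$ to $L^{2}(E)$. A positive answer would extend Theorem \ref{Bruck} to left reversible semigroups in every Banach space.

\end{document}
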